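\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\dom}{\operatorname{dom}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Potential approximations to $\delta'$ without resolvent formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exner, Neidhardt and Zagrebnov proved that the $\delta'$ interaction on the
line is a norm-resolvent limit of Schr\"odinger operators whose potential
consists of three peaks of width $\epsilon$ and spacing $a\to0$, provided
$\epsilon a^{-12}\to0$. We give a short proof of their theorem, based on
integration by parts and one-dimensional Sobolev inequalities. It yields an
error bound and shows that $\epsilon a^{-8}\to0$ is enough.
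\end{abstract}

\section{Introduction}

A point interaction is a useful model to the extent that it can be approached
by ordinary potentials. For the $\delta$ interaction on the line the procedure
is classical: one squeezes an integrable potential while keeping its integral
fixed \cite[Sec.~I.3.2]{AGHH}. The $\delta'$ interaction, at which the wave
function jumps and its derivative does not, is harder to reach. \v{S}eba
\cite{Se} obtained it from nonlocal rank-one perturbations. Cheon and
Shigehara (CS) then found by a formal computation that three $\delta$
interactions with spacing $a$ and suitably diverging couplings produce the
$\delta'$ boundary conditions as $a\to0$ \cite{CS}. Norm-resolvent results for
such clusters are due to Albeverio and Nizhnik \cite{AN}, see also \cite{BN},
and to Exner, Neidhardt and Zagrebnov \cite{ENZ}. The latter authors went on
to replace each $\delta$ by a potential of width $\epsilon$. Their main result
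\cite[Thm.~3.9]{ENZ} states that the convergence survives if
$\epsilon a^{-12}\to0$.

The proof in \cite{ENZ} has two parts. The first inverts the $3\times3$ matrix
in Krein's formula and expands the resulting kernel in $a$, where the numerator
and the denominator both vanish to fourth order. The second constructs the
resolvent of the operator with the regular potential as a Neumann series, using
the auxiliary space $L^2(\bR)\oplus{\mathbb C}^3$ and a chain of seven
auxiliary statements. The later extensions of the CS scheme to graphs
\cite{CE,CET} also compare explicit resolvent kernels, while rectangular peaks
have been studied through transfer matrices \cite{Zo}. We know of no shorter
published proof of the theorem.

Our aim is to show that no resolvent has to be computed or constructed. At the
spectral point $i$ all the resolvents exist and are contractions, and the
difference of any two is given by the elementary identity (\ref{id}) below. We
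apply it twice. For three $\delta$ interactions versus $\delta'$ it reduces to
Green's formula, whose boundary terms cancel up to $O(\sqrt a)$. For three
$\delta$ interactions versus the potential it gives an integral which is
controlled by an energy estimate. Real spectral points are recovered at the end
by continuity of the operator inverse.

Several ingredients are borrowed. From \cite{ENZ} we keep the use of the triple
$\delta$ interaction as an intermediate operator, and the use of H\"older
continuity to compare a narrow peak with a $\delta$. Lemma~\ref{bc} is the
computation of \cite{CS}, supplied with remainders that are uniform in the
graph norm. Estimating a resolvent difference by pairing two solutions is a
standard device, cf.\ \cite{BF} for semibounded forms with a common domain. The
bound on the resolvent at nonreal points is exploited for other singular
potentials in \cite{GH}.

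Section~2 treats the triple $\delta$ interaction. Section~3 passes to regular
potentials and completes the proof, with the exponent $12$ lowered to $8$; we
do not claim that $8$ is optimal. In Section~4, which is not needed for the
main theorem, the same argument gives the Dirichlet limit found in \cite{ENZ}
for detuned couplings.

\section{Boundary-value approach to the CS approximation}

The scalar product $(\cdot,\cdot)$ of $L^2(\bR)$ is linear in the first
argument, and $\|\cdot\|$ is the $L^2$ norm or the operator norm. We fix a real
$\beta\ne0$ and place the interaction at the origin. Any other center is
reached by a translation, which is unitary.

The $\delta'$ Hamiltonian $\Xi_\beta$ acts as $v\mapsto -v''$ on the functions
$v\in W^{2,2}(\bR\setminus\{0\})$ with
\begin{equation}\label{dprime}
v'(0+)=v'(0-)=:v'(0),\qquad v(0+)-v(0-)=\beta v'(0).
\end{equation}
The CS operator $H_a$ acts as $u\mapsto-u''$ on the functions
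$u\in W^{1,2}(\bR)\cap W^{2,2}(\bR\setminus\{-a,0,a\})$ with
\begin{equation}\label{jump}
u'(ja+)-u'(ja-)=\alpha_j u(ja),\quad j=0,\pm1,\qquad
\alpha_0=\frac{\beta}{a^2},\quad \alpha_{\pm1}=\frac2\beta-\frac1a .
\end{equation}
Second derivatives are always taken piecewise. Both operators are
self-adjoint, and $\sigma(\Xi_\beta)$ consists of $[0,\infty)$ together with
the eigenvalue $-4/\beta^2$ if $\beta<0$ \cite[Secs.~I.4, II.2]{AGHH}. We
assume $0<a\le\min(1,|\beta|/4)$. In this section the constants denoted by $C$
or implied by $O(\cdot)$ depend on $\beta$ only.

We use three standard inequalities, in which $I$ is an interval and $J$ a
half-line:
\begin{align}
|\psi(x)-\psi(x')|&\le|x-x'|^{1/2}\|\psi'\|_{L^2(I)},
 &&\psi\in W^{1,2}(I),\ x,x'\in I,\label{holder}\\
\|\psi\|_\infty^2&\le\|\psi\|\,\|\psi'\|,
 &&\psi\in W^{1,2}(\bR),\label{sup}\\
\sup\nolimits_J\,(|\psi|+|\psi'|)&\le
 C\big(\|\psi\|_{L^2(J)}+\|\psi''\|_{L^2(J)}\big),
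 &&\psi\in W^{2,2}(J).\label{half}
\end{align}

Let $A,B$ be self-adjoint operators and $f,g$ unit vectors, and put
$u=(A-i)^{-1}f$ and $v=(B+i)^{-1}g$. Then
$\|u\|^2+\|Au\|^2=\|v\|^2+\|Bv\|^2=1$, so
\begin{equation}\label{unit}
\|u\|,\ \|Au\|,\ \|v\|,\ \|Bv\|\le1 .
\end{equation}
Moreover,
\begin{equation}\label{id}
\big([(A-i)^{-1}-(B-i)^{-1}]f,g\big)=(u,g)-(f,v)=(u,Bv)-(Au,v).
\end{equation}
To bound the norm of the resolvent difference it therefore suffices to bound
the right-hand side of (\ref{id}) uniformly in $f$ and $g$.

The first step is to see that functions in $\dom H_a$ nearly satisfy
(\ref{dprime}) across the interval $[-a,a]$.

\begin{lem}\label{bc}
Let $u\in\dom H_a$ with $\|u\|,\|u''\|\le1$, and put
$p=(u(a)-u(-a))/\beta$. Then $\|u\|_\infty\le C$ and
\[
u'(a+)=p+O(\sqrt a),\qquad u'(-a-)=p+O(\sqrt a).
\]
\end{lem}

\begin{proof}
Write $u_0=u(0)$ and $u_\pm=u(\pm a)$. By (\ref{half}), $u$ and $u'$ are $O(1)$
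on $|x|>a$; in particular, $u_\pm=O(1)$. By (\ref{holder}) applied to $u'$, on
each of the two inner intervals $u'$ is within $\sqrt a$ of its mean value:
\begin{equation}\label{slope}
u'(x)=\pm\frac{u_\pm-u_0}{a}+O(\sqrt a)\qquad\text{for } 0<\pm x<a .
\end{equation}
Hence the condition (\ref{jump}) at the origin, multiplied by $a$, reads
\begin{equation}\label{center}
(\beta+2a)\,\frac{u_0}{a}=u_++u_-+O(a^{3/2}).
\end{equation}
As $|\beta+2a|\ge|\beta|/2$, we get first $u_0/a=O(1)$ and then
$u_0/a=(u_++u_-)/\beta+O(a)$. Now (\ref{slope}) gives $u'=O(1/a)$ on the inner
intervals, so $\|u\|_\infty\le C$. Finally, (\ref{jump}) at $\pm a$ and
(\ref{slope}) yield
\[
\pm u'(\pm a\pm)=\frac{u_\pm-u_0}{a}+\Big(\frac2\beta-\frac1a\Big)u_\pm
+O(\sqrt a)
=\frac{2u_\pm}{\beta}-\frac{u_0}{a}+O(\sqrt a)=\pm p+O(\sqrt a).\qedhere
\]
\end{proof}

\begin{theo}\label{three}
$\|(H_a-i)^{-1}-(\Xi_\beta-i)^{-1}\|\le C\sqrt a$.
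\end{theo}

\begin{proof}
Take $A=H_a$ and $B=\Xi_\beta$ in (\ref{id}). Its right-hand side becomes
$\int(u''\bar v-u\bar v'')\,dx$. By (\ref{unit}), Lemma~\ref{bc} applies to
$u$, and $v,v'$ are $O(1)$ by (\ref{half}). The Schwarz inequality bounds the
integral over $(-a,a)$ by $\sqrt{2a}\,(\|v\|_\infty+\|u\|_\infty)=O(\sqrt a)$.
Integrating by parts on the two remaining half-lines, we obtain
\begin{equation}\label{green}
(u,Bv)-(Au,v)=\big[u\bar v'-u'\bar v\big]_{-a-}^{a+}+O(\sqrt a).
\end{equation}
Put $q=v'(0)$. By (\ref{dprime}) and (\ref{holder}) we have
$v'(\pm a)=q+O(\sqrt a)$ and $v(a)-v(-a)=\beta q+O(a)$. Together with
Lemma~\ref{bc} this shows that the bracket equals
\[
\big(u(a)-u(-a)\big)\bar q-p\,\overline{\big(v(a)-v(-a)\big)}+O(\sqrt a)
=\beta p\bar q-\beta p\bar q+O(\sqrt a)=O(\sqrt a).\qedhere
\]
\end{proof}

\begin{rem}
A nonreal spectral point is the natural choice here, because for $\beta<0$ the
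operators $H_a$ have no common lower bound. Indeed, the quadratic form of $H_a$
takes the value $2a^{-1}+\beta a^{-2}$ on the function $\max(0,1-|x|/a)$, whose
squared norm is $2a/3$. The expression given for $\inf\sigma(H_a)$ in
\cite[Prop.~2.1]{ENZ} should thus be read as describing the eigenvalue that
stays bounded as $a\to0$.
\end{rem}

\section{Passage to regular potentials}

Let $V_{-1},V_0,V_1\in L^1(\bR)$ be real, with $\int V_j\,dx=1$. From now on
the constants may also depend on the norms $\|V_j\|_{L^1}$. For $\epsilon>0$
put
\[
W_{a,\epsilon}(x)=\sum_{j=-1}^{1}\frac{\alpha_j}{\epsilon}\,
V_j\Big(\frac{x-ja}{\epsilon}\Big),\qquad
H_{a,\epsilon}=-\Delta+W_{a,\epsilon}.
\]
The operator is defined by its form on $W^{1,2}(\bR)$, which is closed and
semibounded by (\ref{sup}). It coincides with the operator sum if
$V_j\in L^2(\bR)$. Thus both $H=H_a$ and $H=H_{a,\epsilon}$ satisfy
\begin{equation}\label{form}
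(H\psi,\varphi)=(\psi',\varphi')+\int\psi\bar\varphi\,d\mu,\qquad
\psi\in\dom H,\ \varphi\in W^{1,2}(\bR),
\end{equation}
with $\mu=\sum_j\alpha_j\delta_{ja}$ and $d\mu=W_{a,\epsilon}\,dx$,
respectively. Since $|\alpha_j|\le Ca^{-2}$, either measure has total variation
at most $Ca^{-2}$. We measure the width of the peaks by
\[
\omega(\epsilon)=\sum_{j=-1}^1\int|V_j(t)|\,\min(1,\epsilon|t|)^{1/2}\,dt ,
\]
which tends to zero as $\epsilon\to0$ by dominated convergence.

\begin{lem}\label{smear}
$\|(H_a-i)^{-1}-(H_{a,\epsilon}-i)^{-1}\|\le Ca^{-4}\omega(\epsilon)$.
\end{lem}

\begin{proof}
Take $A=H_a$ and $B=H_{a,\epsilon}$ in (\ref{id}), and put $F=u\bar v$. By
(\ref{form}) the kinetic terms cancel, and $\int V_j\,dx=1$ gives
\begin{equation}\label{diff}
(u,Bv)-(Au,v)=\sum_{j=-1}^1\alpha_j\int V_j(t)\,
\big(F(ja+\epsilon t)-F(ja)\big)\,dt .
\end{equation}
For $\psi=u$ and for $\psi=v$, relation (\ref{form}) with $\varphi=\psi$ and
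the bounds (\ref{unit}) imply $\|\psi'\|^2\le1+Ca^{-2}\|\psi\|_\infty^2$, hence
\begin{equation}\label{energy}
\|\psi'\|\le1+Ca^{-1}\|\psi\|_\infty .
\end{equation}
Lemma~\ref{bc} gives $\|u\|_\infty\le C$, so $\|u'\|\le Ca^{-1}$. For $v$ we
combine (\ref{sup}) and (\ref{energy}) to get
$\|v\|_\infty^2\le1+Ca^{-1}\|v\|_\infty$. Hence $\|v\|_\infty\le Ca^{-1}$ and
$\|v'\|\le Ca^{-2}$. It follows that
\[
\|F\|_\infty\le Ca^{-1},\qquad
\|F'\|\le\|u'\|\,\|v\|_\infty+\|u\|_\infty\|v'\|\le Ca^{-2},
\]
and by (\ref{holder}), $|F(x+s)-F(x)|\le Ca^{-2}\min(1,|s|)^{1/2}$ for all
$x,s\in\bR$. Inserting this and $|\alpha_j|\le Ca^{-2}$ into (\ref{diff})
proves the lemma.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $\beta\ne0$, and let $V_j\in L^1(\bR)$ be real with $\int V_j\,dx=1$ for
$j=0,\pm1$. Then for $0<a\le\min(1,|\beta|/4)$ and $\epsilon>0$,
\begin{equation}\label{rate}
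\|(H_{a,\epsilon}-i)^{-1}-(\Xi_\beta-i)^{-1}\|\le
C\big(\sqrt a+a^{-4}\omega(\epsilon)\big).
\end{equation}
Suppose that $a\to0$ and $a^{-4}\omega(\epsilon)\to0$. Then every
$z\in{\mathbb C}\setminus\sigma(\Xi_\beta)$ eventually lies in the resolvent
sets of $H_{a,\epsilon}$ and $H_a$, and
\begin{equation}\label{limits}
\|(H_{a,\epsilon}-z)^{-1}-(H_a-z)^{-1}\|\to0,\qquad
\|(H_{a,\epsilon}-z)^{-1}-(\Xi_\beta-z)^{-1}\|\to0 .
\end{equation}
In particular, this holds as $\epsilon\to0+$ if $a=a(\epsilon)\to0$ and
\begin{equation}\label{moment}
\frac{\epsilon}{a(\epsilon)^{8}}\to0,\qquad
\int|x|^{1/2}|V_j(x)|\,dx<\infty\quad(j=0,\pm1).
\end{equation}
\end{theo}

\begin{proof}
The bound (\ref{rate}) is the sum of those in Theorem~\ref{three} and
Lemma~\ref{smear}. In the stated limit, therefore, the resolvents at $i$ of
both $H_a$ and $H_{a,\epsilon}$ converge in norm to that of $\Xi_\beta$. For
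any self-adjoint $H$ and $R=(H-i)^{-1}$ we have $H-z=(1-(z-i)R)(H-i)$. Thus
$z\notin\sigma(H)$ if and only if $1-(z-i)R$ is boundedly invertible, and in
that case
\[
(H-z)^{-1}=R\,\big(1-(z-i)R\big)^{-1}.
\]
The invertible operators form an open set on which inversion is norm
continuous. Hence the resolvents at $z$ of $H_a$ and $H_{a,\epsilon}$
eventually exist and converge to $(\Xi_\beta-z)^{-1}$, which proves
(\ref{limits}). Finally, (\ref{moment}) gives
$a^{-4}\omega(\epsilon)\le(\epsilon a^{-8})^{1/2}
\sum_j\int|x|^{1/2}|V_j|\,dx\to0$.
\end{proof}

\begin{rem}
Theorem~3.9 of \cite{ENZ} asserts (\ref{limits}) for $z=-\kappa^2$ with
$\kappa>\max(-2/\beta,1)$, assuming $V_j\in L^2(\bR)$, the moment condition in
(\ref{moment}), $a\to0$ and $\epsilon a^{-12}\to0$. These hypotheses imply
$V_j\in L^1(\bR)$, (\ref{moment}) and $-\kappa^2\notin\sigma(\Xi_\beta)$, so
that theorem is contained in Theorem~\ref{main}. So is \cite[Thm.~3.1]{ENZ},
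which concerns merely integrable $V_j$: given $a_n\to0$, choose
$\epsilon_n\to0$ with $\omega(\epsilon_n)\le a_n^5$.
\end{rem}

\section{Detuning the CS approximation}

The $\delta'$ limit rests on the cancellation of the terms $u_\pm/a$ in the
last line of the proof of Lemma~\ref{bc}. To see what happens without it,
multiply all three $\alpha_j$ by a fixed real $\lambda\ne0,1$, and call the
resulting operators $H_a^\lambda$ and $H_{a,\epsilon}^\lambda$. Let $H_D$ be
the operator $-d^2/dx^2$ on $W^{2,2}(\bR\setminus\{0\})$ with the Dirichlet
conditions $v(0\pm)=0$. The constants may now depend on $\lambda$ as well.

\begin{theo}\label{dir}
Let $\beta$ and $V_j$ be as in Theorem~\ref{main}. For
$0<a\le\min(1,|\lambda\beta|/4)$ and $\epsilon>0$,
\begin{align*}
\|(H_a^\lambda-i)^{-1}-(H_D-i)^{-1}\|&\le C\sqrt a,\\
\|(H_a^\lambda-i)^{-1}-(H^\lambda_{a,\epsilon}-i)^{-1}\|&\le
Ca^{-4}\omega(\epsilon).
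\end{align*}
Consequently, the convergence statements of Theorem~\ref{main} hold with
$H_a^\lambda$, $H_{a,\epsilon}^\lambda$, $H_D$ in place of $H_a$,
$H_{a,\epsilon}$, $\Xi_\beta$.
\end{theo}

\begin{proof}
Take $A=H_a^\lambda$ and $B=H_D$ in (\ref{id}). The proof of Lemma~\ref{bc}
gives (\ref{slope}), and also (\ref{center}) with $\lambda\beta$ in place of
$\beta$. As before, $u_0=O(a)$ and $\|u\|_\infty\le C$. The conditions at
$\pm a$ now read
\[
\pm u'(\pm a\pm)=(1-\lambda)\frac{u_\pm}{a}+\frac{2\lambda u_\pm}{\beta}
-\frac{u_0}{a}+O(\sqrt a).
\]
Every term other than $(1-\lambda)u_\pm/a$ is $O(1)$, so $u_\pm=O(a)$. Also
$v(\pm a)=O(a)$, since $v(0\pm)=0$ and $v'=O(1)$. The bracket in (\ref{green})
is therefore $O(a)$, which proves the first bound. The proof of
Lemma~\ref{smear} uses the values of the couplings only through
$|\alpha_j|\le Ca^{-2}$ and $\|u\|_\infty\le C$, so it gives the second bound.
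The change of the spectral point is the same as in Theorem~\ref{main}.
\end{proof}

This recovers \cite[Thm.~4.6]{ENZ} under the same condition
$\epsilon a^{-8}\to0$ as is assumed there.

\end{document}
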